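\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\title{Finiteness of Natural $G$-Constellation Families\\ for Arbitrary Finite Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ord}{ord}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\oo}{\mathfrak{o}}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{exmpl}[defn]{Example}
\theoremstyle{plain}
\newtheorem{theorem}[defn]{Theorem}
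\newtheorem*{theorem*}{Theorem}
\newtheorem{prps}[defn]{Proposition}
\newtheorem{cor}[defn]{Corollary}
\newtheorem{lemma}[defn]{Lemma}
\numberwithin{equation}{section}
\begin{document}
\maketitle

\begin{abstract}
Logvinenko proved that, for a finite abelian group $G\subset\GL_n(\CC)$, a resolution of $\CC^n/G$ carries only finitely many equivalence classes of natural families of $G$-constellations. We prove finiteness for every finite $G$, for the families whose fibres have no non-zero nilpotent endomorphisms. These include all families in the abelian case and all families which define a derived McKay correspondence. We also give a necessary and sufficient numerical condition for all natural families to be finite in number locally on the resolution, and show that finiteness on every resolution characterises abelian groups.
\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

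Let $V=\CC^n$, let $G$ be a finite subgroup of $\GL(V)$ and let $\pi\colon Y\to X$ be a resolution of $X=V/G$. In this paper we study the number of flat families of $G$-constellations that $Y$ can carry.

A \emph{$G$-constellation} is a coherent $G$-sheaf on $V$ whose global sections form the regular representation of $G$. Following Logvinenko \cite{Log03}, \cite{Log08a}, a flat family of these over $Y$ is a \emph{gnat-family} if its member at each $y\in Y$ is supported on the orbit $\pi(y)$. Two families are \emph{equivalent} if they are locally isomorphic. The basic examples come from moduli spaces of stable $G$-constellations, and they are the kernels of the derived McKay correspondences of \cite{BKR01} and \cite{CI04}.

For abelian $G$, Logvinenko classified gnat-families by sets of $\mathbb{Q}$-divisors subject to linear inequalities, and deduced that they form finitely many equivalence classes (\cite{Log08a}, Theorem 4.1). This classification was used in \cite{Log08b} to construct a derived McKay correspondence on a non-projective crepant resolution, and by Yamagishi \cite{Yam22} to study which crepant resolutions are moduli spaces. For non-abelian $G$ the finiteness results known to us concern special families. There are finitely many chambers of stability parameters \cite{CI04}, and Losev \cite{Los14} classified Procesi bundles for wreath products on the resolutions obtained by Hamiltonian reduction. Here $G$ is any finite group and $Y$ is any resolution.

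The paper is organised as follows. In Section \ref{sec-sheaves} we replace the divisors of \cite{Log08a} by lattices in $\CC(V)$. It is convenient to allow reflexive sheaves, which we call \emph{gnat-sheaves}, alongside the locally free ones. They are classified by the submodules of certain modules $Q_P$ of finite length $\ell_P$, one for each prime divisor $P\subset Y$ and almost all zero. This step is a routine extension of \cite{Log08a}. It does not give finiteness, because for non-abelian $G$ the submodules of $Q_P$ can vary continuously.

In Section \ref{sec-nilpotent} we show that a lattice can move only if its reduction has a non-zero nilpotent endomorphism. This gives a finiteness theorem for all $G$ and $Y$ which contains that of \cite{Log08a}. In particular, only finitely many classes of gnat-families on $Y$ define a derived McKay correspondence.

In Section \ref{sec-thin} we determine when $Q_P$ has finitely many submodules. The answer is a numerical condition on $P$, which we call being \emph{thin} (Definition \ref{def-thin}). For a divisor $P$ over the origin it says that every irreducible representation $\rho$ of $G$ of dimension at least two admits an equivariant polynomial map
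\[
\Phi\colon V\to\End(\rho)\qquad\text{with}\qquad v_P(\det\Phi)=1 .
\]
The starting point is the classical link between finiteness of the set of submodules and the absence of subquotients $S\oplus S$ (cf.\ \cite{Cam75}). The lattices with simple top that we use are dual to the maximal stable lattices studied by Ophir and Weiss \cite{OW24}. In Section \ref{sec-flat} we draw the consequences for flat families.

Our main result (Theorem \ref{thm-main}) is the following.

\begin{theorem*}[Finiteness of gnat-families]
Let $G$ be any finite subgroup of $\GL_n(\CC)$ and $Y$ any resolution of $X=\CC^n/G$.
\begin{enumerate}
\item Equivalence classes of gnat-sheaves on $Y$ correspond bijectively to the choices of a submodule of $Q_P$ for each $P$. The gnat-families are the locally free gnat-sheaves.
\item The gnat-families whose fibres have no non-zero nilpotent endomorphisms form at most $\prod_P2^{\ell_P+\ell_P^2/4}$ classes. They include all gnat-families with simple fibres, and all gnat-families if $G$ is abelian.
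\item The following are equivalent: every open subset of $Y$ carries finitely many classes of gnat-families; $Y$ carries finitely many classes of gnat-sheaves; every exceptional prime divisor of $Y$ is thin. For $n\le2$ they hold if and only if $Y$ itself carries finitely many classes of gnat-families.
\item All resolutions of $X$ carry finitely many classes of gnat-families if and only if $G$ is abelian. Otherwise every resolution which dominates a certain fixed one carries uncountably many.
\end{enumerate}
\end{theorem*}

The last assertion of (3) fails in every dimension $n\ge4$. There we construct two resolutions with the same non-zero modules $Q_P$, one with finitely many and one with uncountably many classes of gnat-families (Proposition \ref{prop-fourfold}). We do not know whether that assertion holds for $n=3$.

\section{gnat-Sheaves}\label{sec-sheaves}

\subsection{Families and sheaves}

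Write $R=\CC[V]$, $L=\CC(V)$, $K=L^G$ and $A=R\rtimes G$. We regard $G$-constellations as $A$-modules. By Galois theory
\begin{equation}\label{eq-galois}
A\otimes_{R^G}K=L\rtimes G=\End_K(L).
\end{equation}
Throughout, $Y$ is a smooth irreducible variety with a birational morphism $\pi\colon Y\to X=\Spec R^G$, and we identify $\CC(Y)$ with $K$. We call $Y$ a resolution when $\pi$ is proper.

\begin{defn}
A \emph{gnat-family} on $Y$ is a sheaf $\cF$ of $A\otimes_\CC\cO_Y$-modules, locally free over $\cO_Y$, whose fibre $\cF_{|y}$ at each closed point $y$ is a $G$-constellation supported on the orbit $\pi(y)$.

A \emph{gnat-sheaf} is a non-zero, coherent, reflexive, $A$-stable $\cO_Y$-submodule $\cF$ of the constant sheaf $L$. It is \emph{normalised} if $\cF^G=\cO_Y$.

Two such families or sheaves are \emph{equivalent} if they are locally isomorphic as $A\otimes\cO_Y$-modules. By a \emph{class} we mean an equivalence class.
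\end{defn}

\begin{lemma}[cf.\ \cite{Log08a}, Proposition 1.5 and Corollary 3.5]\label{lem-basic}
Up to isomorphism, gnat-families are the same as locally free gnat-sheaves. Each gnat-sheaf is equivalent to exactly one normalised gnat-sheaf. If $n\le2$ or $G$ is abelian, every gnat-sheaf is locally free.
\end{lemma}

\begin{proof}
Let $\cF$ be a gnat-family. A constellation supported on a free orbit has length one at each point of it. So the two actions of $R^G$ on $\cF$, through $A$ and through $\cO_Y$, agree on the fibres over a dense open set, and hence agree. The generic stalk is then a module of dimension $|G|$ over \eqref{eq-galois}. It is thus isomorphic to $L$, and $\cF$ embeds in $L$. Conversely, on a locally free gnat-sheaf $R^G$ acts through $\cO_Y$, which gives the support condition. Its fibres are regular representations because $L\simeq K[G]$.

For a gnat-sheaf $\cF$ the sheaf $\cF^G\subset K$ is reflexive of rank one, hence invertible, and $(\cF^G)^{-1}\cF$ is normalised and equivalent to $\cF$. By \eqref{eq-galois} a local isomorphism of gnat-sheaves is multiplication by some $f\in K^*$. If both sheaves are normalised then $f$ is a unit, so they coincide.

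Finally, reflexive sheaves on $Y$ are locally free if $n\le2$, and for abelian $G$ a gnat-sheaf is a direct sum of reflexive sheaves of rank one.
\end{proof}

\subsection{Lattices}

Let $P\subset Y$ be a prime divisor, with local ring $\oo_P$, valuation $v_P$, uniformiser $t$ and residue field $\kappa$. Put $A_P=A\otimes_{R^G}\oo_P$.

\begin{defn}
A \emph{lattice} at $P$ is a non-zero finitely generated $A_P$-submodule $M\subset L$. It is \emph{normalised} if $M^G=\oo_P$. The lattices $t^jM$, $j\in\mathbb{Z}$, are \emph{homothetic} to $M$.
\end{defn}

By \eqref{eq-galois} a lattice spans $L$ over $K$. So sublattices have finite colength, and each lattice is homothetic to exactly one normalised lattice. Let $\Tr$ be the trace of $L/K$ and define two lattices $M_P^-\subset M_P^+$ and their quotient by
\[
M_P^-=\oo_PR,\qquad M_P^+=\{f\in L\mid\Tr(fR)\subset\oo_P\},\qquad Q_P=M_P^+/M_P^- .
\]
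Let $\ell_P$ be the length of $Q_P$ over $\oo_P$. If the general point of $P$ lies over a free orbit, then $R\otimes_{R^G}\oo_P$ is \'etale over $\oo_P$, its trace form is perfect, and $Q_P=0$. Thus $Q_P\neq0$ for only finitely many $P$.

\begin{prps}\label{prop-class}
A lattice $M$ is normalised if and only if $M_P^-\subset M\subset M_P^+$. Sending a normalised gnat-sheaf $\cF$ to $(\cF_P/M_P^-)_P$ gives a bijection between the classes of gnat-sheaves on $Y$ and the choices of an $A_P$-submodule of $Q_P$ for each $P$.
\end{prps}

\begin{proof}
If $M^G=\oo_P$, then $1\in M$ and $\Tr(MR)\subset\oo_P$, which gives both inclusions. The converse holds because $(M_P^\pm)^G=\oo_P$.

Given a lattice $M_P$ for each $P$, equal to $M_P^-$ for almost all $P$, there is a unique coherent reflexive subsheaf of $L$ with these stalks. Its sections over $U$ are the intersection of the $M_P$ with $P\cap U\ne\emptyset$ (\cite{Bou}, VII, \S4.3), so it is $A$-stable. Now apply Lemma \ref{lem-basic}.
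\end{proof}

For abelian $G$ the lattices $M_P^\pm$ are the two maximal shift bounds of \cite{Log08a}, and stability under $A$ is the reductor condition of that paper.

\section{Families without nilpotent endomorphisms}\label{sec-nilpotent}

\subsection{Geometric lattices}\label{sub-geometric}

Fix $P$ and an algebraic closure $k$ of $\kappa$. Identify the completion of $\oo_P$ with $\kappa[[t]]$ as a $\CC$-algebra. For an $\oo_P$-module $T$ put $\overline T=T\otimes_{\oo_P}k[[t]]$. This base change is faithfully flat, and $\dim_k\overline Q_P=\ell_P$.

A \emph{geometric lattice} is a non-zero, finitely generated, $A$-stable $k[[t]]$-submodule of $\overline L=L\otimes_Kk((t))$. By \eqref{eq-galois} it spans $\overline L$. The geometric lattices between $\overline{M_P^-}$ and $\overline{M_P^+}$ correspond to the subspaces of $\overline Q_P$ stable under $t$ and $A$. They are the $k$-points of a reduced closed subscheme $\Lambda_P$ of the disjoint union of the Grassmannians of $\overline Q_P$. The map $M\mapsto\overline M$ embeds the set of normalised lattices in $\Lambda_P(k)$.

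\begin{lemma}\label{lem-bezout}
The scheme $\Lambda_P$ has at most $2^{\ell_P+\ell_P^2/4}$ isolated points.
\end{lemma}

\begin{proof}
The Grassmannians are covered by $2^{\ell_P}$ standard affine charts, each of some dimension $d\le\ell_P^2/4$. In a chart a subspace is the graph of a matrix, and stability under an operator is given by equations of degree at most two in that matrix. Isolated solutions remain isolated when the equations are replaced by $d$ general linear combinations of them. By B\'ezout's inequality there are at most $2^d$ of them.
\end{proof}

\subsection{Isolated lattices}

\begin{prps}\label{prop-isolated}
Let $M\in\Lambda_P(k)$. If $\End_{A\otimes k}(M/tM)$ has no non-zero nilpotent element, then $M$ is an isolated point of $\Lambda_P$.
\end{prps}

\begin{proof}
Suppose not. Then there is a non-constant arc $\Spec k[[s]]\to\Lambda_P$ through $M$. We write it in the usual big cell chart of the affine Grassmannian and then rescale it.

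Put $m=|G|$ and $B=k[[s,t]]$, and choose a basis $e_1,\dots,e_m$ of $M$. The arc gives an $A$-stable $B$-module $\cM$ with
\[
t^cB^m\subset\cM\subset t^{-c}B^m
\]
for some $c\ge1$, such that $T=t^{-c}B^m/\cM$ is free over $k[[s]]$ and $T/sT=t^{-c}M/M$. The vectors $t^{-j}e_i$ with $1\le j\le c$ therefore form a basis of $T$, and the image of each $e_i$ lies in $sT$. Expanding these images in that basis gives a matrix
\[
g=1+g_1t^{-1}+\dots+g_ct^{-c},\qquad g_j\in s\,\mathrm{Mat}_m(k[[s]]),
\]
whose columns lie in $\cM$. As $T$ has no $s$-torsion, $\cM/s\cM=M$. So the columns generate $\cM$ by Nakayama's lemma. Since the arc is not constant, $g\ne1$.

We claim that $\det g=1$. The element $f=\det(t^cg)$ is a monic polynomial in $t$ of degree $cm$, congruent to $t^{cm}$ modulo $s$. As $t^cB^m\subset gB^m$, it divides a power of $t$ in $B$. Hence $f$ is a unit times a power of $t$. Reducing modulo $s$ shows that this power is $t^{cm}$, and so $f=t^{cm}$.

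Let $a\in A$ act on $M$ by the matrix $a(t)$. As $\cM$ is $A$-stable,
\begin{equation}\label{eq-intertwine}
a(t)\,g=g\,b(s,t)\qquad\text{for some }b\in\mathrm{Mat}_m(B).
\end{equation}
Write $\min_j\ord_s(g_j)/j=\alpha/\beta$ with $\alpha,\beta$ positive integers, and substitute $s=z^\beta$, $t=z^\alpha u$. All the matrices in \eqref{eq-intertwine} then have entries in $k[u^{\pm1}][[z]]$. Setting $z=0$ gives
\[
a(0)\,\gamma=\gamma\,b(0,0),\qquad\gamma=1+\gamma_1u^{-1}+\dots+\gamma_cu^{-c},\qquad\gamma_j\in\mathrm{Mat}_m(k).
\]
Here $\gamma$ is independent of $a$, $\det\gamma=1$, and $\gamma\ne1$ by the choice of $\alpha/\beta$. The constant terms in $u$ give $a(0)=b(0,0)$. So every $\gamma_j$ lies in $\End_{A\otimes k}(M/tM)$.

A finite-dimensional $k$-algebra with no non-zero nilpotents is a product of copies of $k$. Hence the $\gamma_j$ are simultaneously diagonalisable. The diagonal entries of $\gamma$ are then polynomials in $u^{-1}$ with constant term $1$ and product $1$. Thus $\gamma=1$, a contradiction.
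\end{proof}

\subsection{Finiteness}

The hypothesis on fibres is needed only at general points of divisors.

\begin{theorem}\label{thm-nilfree}
Consider the gnat-sheaves $\cF$ on $Y$ with the following property: each prime divisor contains a dense set of closed points $y$ at which $\End_A(\cF_{|y})$ has no non-zero nilpotent element. They form at most $\prod_P2^{\ell_P+\ell_P^2/4}$ classes.
\end{theorem}

\begin{proof}
Let $\cF$ be such a sheaf, normalised, and let $M=\overline{\cF_P}$. Then $M/tM$ is the geometric generic fibre of $\cF|_P$. Suppose it has a non-zero endomorphism of square zero. Choose an affine open $U\subset P$ on which $\cF|_P$ is free. The endomorphism is defined over a finitely generated $\cO(U)$-subalgebra of $k$, in which we may assume one of its matrix entries to be invertible. Specialising at closed points gives a non-zero square-zero endomorphism of $\cF_{|y}$ for all $y$ in a dense open subset of $P$. This contradicts the hypothesis.

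So $M$ is isolated in $\Lambda_P$ by Proposition \ref{prop-isolated}. The bound follows from Lemma \ref{lem-bezout} and Proposition \ref{prop-class}.
\end{proof}

\begin{cor}\label{cor-simple}
The bound of Theorem \ref{thm-nilfree} applies to all gnat-families if $G$ is abelian. For any $G$ it applies to the gnat-families with simple fibres, that is, with $\End_A(\cF_{|y})=\CC$ for all $y$. In particular, only finitely many classes of gnat-families on a resolution $Y$ define a fully faithful integral transform $D(Y)\to D^G(V)$.
\end{cor}

\begin{proof}
For abelian $G$ we have $\End_A(\cF_{|y})\subset\End_G(\CC[G])\simeq\CC^{|G|}$. The integral transform sends $\cO_y$ to $\cF_{|y}$, so the fibres are simple if it is fully faithful.
\end{proof}

\section{Thin divisors}\label{sec-thin}

\subsection{Covariants}

We keep the notation of Section \ref{sub-geometric}. Extend $K\subset k((t))$ to an embedding of $L$ in an algebraic closure of $k((t))$. This gives a valuation $v\colon L^*\to\mathbb{Q}$ extending $v_P$ and, by reduction, a homomorphism $R\to k$, that is, a point $x\in V(k)$. Let $H\subset G$ be the stabiliser of $x$. It is the pointwise stabiliser of the centre of $v$ on $V$. Let $I\subset R$ be the ideal of $V^H$.

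The map $V/H\to V/G$ is \'etale at the image of $x$, so by Hensel's lemma our embedding takes $R^H$ into $k[[t]]$. The ring $R\otimes_{R^G}k[[t]]$ is a product of local rings indexed by the orbit $Gx$, and the factor at $x$ is
\[
R_x=R\otimes_{R^H}k[[t]].
\]
Its maximal ideal $\mathfrak m$ is generated by $t$ and $I$, because $R^H\to R/I$ is surjective. Taking the summand $T_x$ of a module $T$ is an equivalence from $A\otimes_{R^G}k[[t]]$-modules to $R_x\rtimes H$-modules, whose inverse is induction. The radical of $R_x\rtimes H$ is generated by $\mathfrak m$, with quotient $k[H]$.

There are finitely many simple $A_P$-modules $S$, and $t$ kills them. As the characteristic is zero, $\overline S=S\otimes_\kappa k$ is semisimple. Thus
\[
\overline S_x\simeq\tau_S\otimes_\CC k
\]
for a complex representation $\tau_S$ of $H$, which may be reducible. Since $\Hom$ commutes with field extension, $\tau_S$ and $\tau_{S'}$ have no common constituent if $S\not\simeq S'$. Put
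\[
p_S=\frac{\dim\tau_S}{\dim\End_H(\tau_S)},\qquad C_S=(I\otimes\End\tau_S)^H .
\]
So $C_S$ consists of the $H$-equivariant polynomial maps $V\to\End(\tau_S)$ which vanish on $V^H$. Lemma \ref{lem-functor} below shows that $p_S$ is a positive integer.

\begin{defn}\label{def-thin}
The divisor $P$ is \emph{thin} if for every simple $A_P$-module $S$ with $p=p_S\ge2$ there are an integer $r\ge1$ and $\Phi_1,\dots,\Phi_{rp}\in C_S$ such that
\[
v\bigl(\tr(\Phi_1\cdots\Phi_{rp})\bigr)=r .
\]
\end{defn}

Fix $S$ and drop it from the notation $\tau_S$, $p_S$, $C_S$. For an $A_P$-module $T$ put
\[
N(T)=\Hom_H(\tau,\overline T_x)=\Hom_{R\rtimes H}(R\otimes\tau,\overline T_x).
\]
This is an exact functor to $k[[t]]$-modules. The elements of $C$ are endomorphisms of $R\otimes\tau$, so they act on $N(T)$ from the right. For a lattice $M$ let $\rad M$ be the intersection of its maximal sublattices. It contains $tM$.

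\begin{lemma}\label{lem-functor}\
\begin{enumerate}
\item We have $\dim_kN(S)=\dim\End_H(\tau)$, and $N(S')=0$ for simple $S'\not\simeq S$. If $T$ is semisimple, then $N(T)C=0$.
\item The space $N(L)$ has dimension $\dim\tau$ over $k((t))$. Each $\Phi\in C$ acts on it with the same characteristic polynomial as the matrix $\Phi$.
\item For any lattice $M$, the multiplicity of $S$ as a composition factor of $M/tM$ is $p$.
\item If $M$ is a lattice with $M/\rad M\simeq S$, then $N(\rad M)=tN(M)+N(M)C$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from the definitions, as $I$ kills $\overline T_x$ for semisimple $T$.

For (2), note that $\overline L_x=L\otimes_{L^H}k((t))$, so $N(L)=\Hom_H(\tau,L)\otimes_{L^H}k((t))$. By Galois descent $\Hom_H(\tau,L)\otimes_{L^H}L=\Hom_L(L\otimes\tau,L)$, and on this space $\Phi$ acts by its transpose.

By (2), $N(M)$ is free of rank $\dim\tau$ over $k[[t]]$. So $\dim_kN(M/tM)=\dim\tau$, and (3) follows from (1).

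For (4), the radical of $A_P/tA_P$ commutes with extension of scalars from $\kappa$ to $k$. Hence
\[
(\overline{\rad M})_x=\mathfrak m\overline M_x=t\overline M_x+I\overline M_x,\qquad\overline M_x/\mathfrak m\overline M_x\simeq\tau\otimes k .
\]
Lift this isomorphism to an $H$-map $u\colon\tau\to\overline M_x$. By Nakayama's lemma $u$ induces a surjection $k[[t]]\otimes_\CC R\otimes\tau\to\overline M_x$, and so a surjection $k[[t]]\otimes_\CC I\otimes\tau\to I\overline M_x$. Apply $\Hom_H(\tau,-)$. Since $\Hom_H(\tau,I\otimes\tau)=C$, the module $\Hom_H(\tau,I\overline M_x)$ is spanned over $k[[t]]$ by $uC$. This gives one inclusion in (4), and the other follows from (1).
\end{proof}

\subsection{The criterion}

\begin{theorem}\label{thm-thin}
The following are equivalent:
\begin{enumerate}
\item $Q_P$ has finitely many $A_P$-submodules.
\item No lattice at $P$ has a quotient $S\oplus S$ with $S$ simple.
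\item $P$ is thin.
\end{enumerate}
In particular, thinness does not depend on the choices made above.
\end{theorem}

\begin{proof}
$1\Rightarrow2$: Suppose $M$ maps onto $S\oplus S$. Compose with the maps $(a,b)\mapsto a+sb$ for $s\in\CC$. The kernels are distinct lattices of the same colength in $M$, so no two are homothetic. By Proposition \ref{prop-class}, $Q_P$ has infinitely many submodules.

$2\Rightarrow1$: For every lattice $M$ the module $M/\rad M$ is multiplicity-free, so $M$ has finitely many maximal sublattices. By induction $M_P^+$ has finitely many sublattices of colength at most $\ell_P$.

$3\Rightarrow2$: Suppose $M/M'\simeq S\oplus S$. Then $tM\subset M'$, and $p\ge2$ by Lemma \ref{lem-functor}(3). Refine $M\supset M'\supset tM$ by a composition series of $M'/tM$, and continue the chain periodically by multiplying by $t$. All its layers are semisimple, and exactly $p-1$ layers in each period involve $S$. Applying $N$ and removing repetitions gives a chain $N_0\supset N_1\supset\cdots$ with
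\[
N_iC\subset N_{i+1},\qquad tN_i=N_{i+p-1}.
\]
If $\Psi$ is a product of $rp$ elements of $C$, then $t^{-r}\Psi$ maps each $N_i$ into $N_{i+r}$. So it preserves $N_0$ and is nilpotent on $N_0/tN_0$. By Lemma \ref{lem-functor}(2), $v(\tr\Psi)>r$. Hence $P$ is not thin.

$2\Rightarrow3$: Fix $S$ with $p\ge2$. For a lattice $M$ consider the sublattices $M'$ such that $S$ is not a composition factor of $M/M'$. They are closed under finite intersections. They satisfy $N(M')=N(M)$, so each $\overline{M'}$ contains the geometric lattice generated by the images of all $u\in N(M)$. Their colengths are therefore bounded, and there is a smallest one, which we denote by $M^\circ$. The operation $M\mapsto M^\circ$ preserves inclusions, is idempotent and commutes with multiplication by $t$. Every simple quotient of $M^\circ$ is isomorphic to $S$, so (2) gives $M^\circ/\rad M^\circ\simeq S$.

Start with any $M$ and put
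\[
M_0=M^\circ,\qquad M_{i+1}=(\rad M_i)^\circ .
\]
Then $S$ occurs exactly once in each $M_i/M_{i+1}$. Let $i$ be the largest index with $tM_0\subset M_i$. If $tM_0\ne M_i$, then $tM_0$ lies in the unique maximal sublattice $\rad M_i$. Then $tM_0=(tM_0)^\circ\subset M_{i+1}$, contrary to the choice of $i$. So $tM_0=M_i$, and $i=p$ by Lemma \ref{lem-functor}(3). It follows that $tM_j=M_{j+p}$ for all $j$.

Put $N_j=N(M_j)$, so that $N(\rad M_j)=N_{j+1}$. As $p\ge2$, we have $tN_j=N_{j+p}\subset N_{j+2}$. Lemma \ref{lem-functor}(4) now gives
\begin{equation}\label{eq-chain}
N_{j+1}=N_jC+N_{j+2}.
\end{equation}
By induction $N_p=N_0C^p+N_{p+1}$, that is,
\begin{equation}\label{eq-cycle}
N_0=N_0\,(t^{-1}C^p)+N_1 .
\end{equation}
The operators $t^{-r}\Phi_1\cdots\Phi_{rp}$, with $r\ge1$ and $\Phi_i\in C$, preserve every $N_j$. Let $\mathfrak b$ be the $k$-span of their images in $\End_k(N_0/tN_0)$. It is closed under multiplication, and $(N_0/N_1)\mathfrak b=N_0/N_1\ne0$ by \eqref{eq-cycle}. So $\mathfrak b$ is not nilpotent. It therefore contains a non-nilpotent element, some power of which has non-zero trace. Hence one of the spanning operators has non-zero trace on $N_0/tN_0$. For this operator $v(\tr(\Phi_1\cdots\Phi_{rp}))=r$.
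\end{proof}

\noindent\textbf{Remarks:}
\begin{enumerate}
\item Thinness involves only finitely many traces. Since $\dim\mathfrak b\le(\dim\tau)^2$, one may take $r\le(\dim\tau)^2$. By multilinearity the $\Phi_i$ may be taken from a fixed finite set of generators of the $R^H$-module $C$.
\item If $H$ is abelian, then $\dim\End_H(\tau_S)\ge\dim\tau_S$. So every $p_S$ equals $1$ and $P$ is thin. This covers all divisors when $G$ is abelian. For any $G$ it covers the non-exceptional divisors, since the pointwise stabiliser of a hypersurface is cyclic.
\end{enumerate}

\subsection{The determinant form}

\begin{prps}\label{prop-det}
Suppose that $\pi(P)$ is a point or that $H=G$. Then $P$ is thin if and only if every irreducible representation $\rho$ of $H$ with $\dim\rho\ge2$ admits an $H$-equivariant polynomial map $\Phi\colon V\to\End(\rho)$ with $v(\det\Phi)=1$.

If $P$ is thin and $H$ is not abelian, then $v(f)=1$ for some $f\in I^H$.
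\end{prps}

\begin{proof}
In both cases $x\in V(\kappa)$. In the first $x\in V(\CC)$, and in the second $x$ is the only $k$-point of its fibre over $X$. For irreducible $\rho$, let $R$ act on $\rho\otimes\kappa$ through $x$ and induce from $H$ to $G$. This gives a simple $A_P$-module $S$ with $\tau_S=\rho$ and $p_S=\dim\rho$. There are no other simple modules, as the $\tau_S$ have no common constituents.

Suppose $P$ is thin and $p=\dim\rho\ge2$. In \eqref{eq-chain} each $N_j/N_{j+1}$ is now a line, and each of the $\CC$-linear maps
\[
C\to\Hom_k(N_j/N_{j+1},N_{j+1}/N_{j+2}),\qquad0\le j<p,
\]
is non-zero. Choose $\Phi$ outside their kernels. By periodicity $\Phi$ maps every layer onto the next, so $N_0\Phi=N_1$ and $v(\det\Phi)=1$. Moreover $t^{-1}\Phi^p$ acts on all the layers by the same non-zero scalar. So $f=\tr\Phi^p$ has $v(f)=1$.

Conversely, suppose $v(\det\Phi)=1$ and $\dim\rho\ge2$. By Schur's lemma $\Phi$ is scalar on $V^H$, so $\Phi\in R^H+C$. If a lattice $M$ had a quotient $S\oplus S$, then $N(M)$ would have a quotient $k^2$ on which $\Phi$ acts by the scalar $\Phi(x)$. This scalar is zero because $v(\det\Phi)>0$. But $N(M)/N(M)\Phi$ has length $v(\det\Phi)=1$, a contradiction. If $\dim\rho=1$, such a quotient is excluded by Lemma \ref{lem-functor}(3). Now apply Theorem \ref{thm-thin}.
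\end{proof}

\section{Counting gnat-families}\label{sec-flat}

\subsection{Local finiteness}

\begin{lemma}\label{lem-modify}
Let $\cF$ be a gnat-family on $Y$. Let $\cS$ be a non-zero $A\otimes\cO_P$-module which is locally free on a prime divisor $P$.
\begin{enumerate}
\item The kernel of a surjection $\cF\to\cS$ is a gnat-family.
\item If $\cF$ maps onto $\cS\oplus\cS$, then $Y$ carries uncountably many classes of gnat-families. So does every smooth variety proper and birational over $Y$.
\item If $n\ge2$ and a fibre $\cF_{|y}$ has a subquotient $T\oplus T$ with $T\ne0$, then the conclusion of (2) holds for the blow-up of $Y$ at $y$.
\end{enumerate}
\end{lemma}

\begin{proof}
The sheaf $\cS$ has projective dimension one on $Y$, so the kernel in (1) is a locally free gnat-sheaf.

For (2), compose with $(a,b)\mapsto a+sb$ for $s\in\CC$ and take kernels. Their stalks at $P$ are distinct and have the same colength in $\cF_P$, so they are pairwise non-homothetic. The pull-backs of the kernels have the same stalks at the strict transform of $P$.

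For (3), let $T'\subset\cF_{|y}$ map onto $T\oplus T$ and let $E$ be the exceptional divisor. The pull-back of $\cF$ maps onto $(\cF_{|y}/T')\otimes\cO_E$. The kernel is a gnat-family which maps onto $T'\otimes\cO_E$, and (2) applies to it.
\end{proof}

\begin{prps}\label{prop-local}
If every prime divisor of $Y$ is thin, then every open subset of $Y$ carries finitely many classes of gnat-sheaves. Otherwise $Y$ carries uncountably many classes of gnat-sheaves, and some open subset of $Y$ carries uncountably many classes of gnat-families.
\end{prps}

\begin{proof}
The first claim follows from Proposition \ref{prop-class} and Theorem \ref{thm-thin}. Suppose $P$ is not thin, so that some lattice $M$ at $P$ maps onto $S\oplus S$. The proof of $1\Rightarrow2$ in Theorem \ref{thm-thin} gives uncountably many submodules of $Q_P$, and so uncountably many classes of gnat-sheaves.

Choose a gnat-sheaf $\cF$ with $\cF_P=M$. On a small enough open $U$ meeting $P$, the sheaf $\cF$ is locally free and $M\to S\oplus S$ extends to a surjection $\cF|_U\to\cS\oplus\cS$ with $\cS$ locally free on $P\cap U$. Apply Lemma \ref{lem-modify}(2).
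\end{proof}

\subsection{Non-abelian groups}

Let $P_0$ be the image in $(\mathrm{Bl}_0V)/G$ of the exceptional divisor of $\mathrm{Bl}_0V$. We use the same name for its strict transform on other models.

\begin{prps}\label{prop-nonabelian}
If $G$ is not abelian, then $P_0$ is not thin. Moreover there is a resolution $Y_0$ of $X$ such that every resolution dominating $Y_0$ carries uncountably many classes of gnat-families.
\end{prps}

\begin{proof}
Let $z$ be the order of the group of scalars in $G$. This group is the inertia group of the exceptional divisor of $\mathrm{Bl}_0V$. So for $P_0$ we have $v=\ord_0/z$, $x=0$ and $H=G$. Scalars act trivially on $\End(\rho)$ for irreducible $\rho$, so an equivariant $\Phi\colon V\to\End(\rho)$ has terms only in degrees divisible by $z$. Its constant term is a scalar. Hence $v(\det\Phi)$ is either $0$ or at least $\dim\rho$. By Proposition \ref{prop-det}, $P_0$ is not thin.

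Let $Y_1$ be a resolution of $(\mathrm{Bl}_0V)/G$. By Theorem \ref{thm-thin} it carries a gnat-sheaf $\cF_1$ whose stalk at $P_0$ maps onto $(\rho\otimes\kappa)^{\oplus2}$, with $\rho$ irreducible and the ideal $R_+$ of the origin acting by zero. Let $Y_2$ be a resolution of the component dominating $Y_1$ of the Grassmannian of rank $|G|$ quotients of $\cF_1$. The pull-back of $\cF_1$ to $Y_2$, modulo torsion, is locally free. It is thus a gnat-family $\cF$, with the same stalk at $P_0$.

The coherent sheaf $\Hom_G(\rho,\cF/R_+\cF)$ has a fibre of dimension at least two at the generic point of $P_0$, and hence at any closed point $y\in P_0$. So $\cF_{|y}$ maps onto $\rho\oplus\rho$. By Lemma \ref{lem-modify}(3) we can take $Y_0=\mathrm{Bl}_yY_2$.
\end{proof}

\begin{cor}
Let $G\subset\GL_2(\CC)$ contain no reflections and let $Y$ be any resolution of $X$. Then $Y$ carries finitely many classes of gnat-families if and only if $G$ is abelian.
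\end{cor}

\begin{proof}
For non-abelian $G$ the exceptional locus of the minimal resolution is star-shaped with central curve $P_0$ (\cite{Bri68}, \S2). So $P_0$ appears on $Y$. Now use Propositions \ref{prop-nonabelian} and \ref{prop-local} and Lemma \ref{lem-basic}. The abelian case is Corollary \ref{cor-simple}.
\end{proof}

A divisor with non-abelian $H$ can nevertheless be thin.

\begin{exmpl}
Let $G=S_n$ permute the coordinates $x_i$ of $V$, with $n\ge3$. Then $X=\mathbb{A}^n$, with the elementary symmetric functions $e_i$ as coordinates. We claim that $Y=\mathrm{Bl}_0X$ carries finitely many classes of gnat-families if and only if $n\le4$.

For $y\in\CC^m$ let $\Phi(y)$ be the compression of $\mathrm{diag}(y)$ to the standard representation of $S_m$. Its characteristic polynomial is $\frac1m\frac{d}{d\lambda}\prod(\lambda-y_i)$, so $m\det\Phi(y)=e_{m-1}(y)$. For $m=n$ and $y_i=x_i-e_1/n$, this is congruent to $e_{n-1}$ modulo $(e_1,\dots,e_n)^2$. For $n=4$ we may also take $m=3$ and for $y$ the three conjugates of $x_1x_2+x_3x_4-e_2/3$. Then it equals $e_1e_3-4e_4-e_2^2/3$. Both functions have valuation $1$ along the exceptional divisor. Up to twisting by the sign, this covers all irreducible representations of $S_3$ and $S_4$ of dimension at least two. So the exceptional divisor is thin for $n\le4$.

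The free $R^G$-module $R$ is a gnat-family on $X$ whose fibre at $0$ is the coinvariant algebra. By \cite{Sol63}, the exterior square of the standard representation occurs in it in the degrees $i+j$ with $1\le i<j\le n-1$. For $n\ge5$ it occurs twice in degree $5$, and Lemma \ref{lem-modify}(3) applies.
\end{exmpl}

\subsection{Local and global finiteness}

We now show that, from dimension four on, finiteness on $Y$ itself is not decided by the divisors with $Q_P\neq0$.

Let $G=S_3$ act on $V=\{x_1+x_2+x_3=0\}\times\CC^2$ by permuting the $x_i$. Then $X=\mathbb{A}^4$ has coordinates $a,b,w_1,w_2$, where the $x_i$ are the roots of $x^3+ax+b$. Define $Y$ by three toric blow-ups:
\begin{itemize}
\item blow up the origin, with exceptional divisor $E_1\simeq\PP^3$;
\item blow up the line $w_1=w_2=0$ in $E_1$, with exceptional divisor $E_2$;
\item blow up $E_1\cap E_2\simeq\PP^1\times\PP^1$, with exceptional divisor $P$.
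\end{itemize}
Divisors keep their names under strict transform. The orders of $(a,b,w_1,w_2)$ along $E_1$, $E_2$ and $P$ are $(1,1,1,1)$, $(1,1,2,2)$ and $(2,2,3,3)$. Let $D_a$ and $D_w$ be the strict transforms of $a=0$ and $w_1=0$, and let $Y'$ be the blow-up of $Y$ along $D_a\cap D_w$. The general point of the new divisor lies over a free orbit. So $Y$ and $Y'$ have the same divisors with non-zero module $Q$.

\begin{lemma}\label{lem-disjoint}
Let $Z$ be one of the divisors $0$, $E_1$, $E_2$, $E_1+E_2$ on $Y$. Then $-(P+Z)|_P$ is not linearly equivalent to $B_2-B_1$ for any disjoint effective divisors $B_1,B_2$ on $P$, zero allowed.
\end{lemma}

\begin{proof}
The toric variety $P$ is a $\PP^1$-bundle over $\PP^1\times\PP^1$ with disjoint sections $\sigma_i=E_i\cap P$. Its Picard group has the basis $\lambda=-P|_P$, $h$, $h'$, where $h$ and $h'$ are the classes of the fibres of $(a:b)$ and $(w_1:w_2)$. The divisors of $a$ and $w_1$ give $2\lambda=\sigma_1+\sigma_2+h$ and $3\lambda=\sigma_1+2\sigma_2+h'$. Thus
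\[
\sigma_1=\lambda-2h+h',\qquad\sigma_2=\lambda+h-h'.
\]
Define $\deg\colon\Pic P\to\mathbb{Z}$ by giving $\lambda,h,h'$ the degrees $1,2,3$. Then $\deg\sigma_i=0$, so $-(P+Z)|_P$ has degree $1$. Every effective class is a sum of the torus-invariant classes $\sigma_1,\sigma_2,h,h'$, so none has degree $\pm1$. Hence, if $B_1$ and $B_2$ exist, both are non-zero.

Suppose one of them contains the preimage of a curve in $\PP^1\times\PP^1$. Such a preimage meets every divisor which dominates the base. So both $B_i$ are pulled back from the base. Being disjoint, they are both multiples of $h$ or both multiples of $h'$. Then $\deg(B_2-B_1)$ is divisible by $2$ or by $3$, which is impossible.

So all their components dominate the base. We have $\sigma_1-\sigma_2=2h'-3h$. Hence over the lines of one ruling $P$ restricts to the Hirzebruch surface $\mathbb{F}_3$ with negative section $\sigma_1$, and over those of the other to $\mathbb{F}_2$ with negative section $\sigma_2$. On $\mathbb{F}_e$ with $e>0$, any two irreducible horizontal curves other than the negative section meet. Restricting to general lines, we find that one $B_i$ is supported on $\sigma_1$ and the other on $\sigma_2$. Then $\deg(B_2-B_1)=0$, again impossible.
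\end{proof}

\begin{prps}\label{prop-fourfold}
The divisor $P$ is not thin. The resolution $Y$ carries a finite, non-zero number of classes of gnat-families, and $Y'$ carries uncountably many. The same holds for their products with $\mathbb{A}^{n-4}$, for every $n\ge4$.
\end{prps}

\begin{proof}
We have $H=G$ for $E_1$, $E_2$ and $P$. Put $\delta=\prod_{i<j}(x_i-x_j)$. Then $R=\bigoplus_{j=0}^3U_j\otimes R^G$, where $U_0=\CC$, $U_3=\CC\delta$, and $U_1$ and $U_2$ are the copies of the two-dimensional irreducible representation $\rho$ spanned by the $x_i$ and by the $x_i^2+2a/3$.

Let $\varepsilon\in\CC[G]$ be the projector onto the invariants of the transposition $(23)$ minus the projector onto the $G$-invariants. Then $\varepsilon R$ is free over $R^G$ on $f_1=x_1$ and $f_2=x_1^2+2a/3$. The operators $\phi_j=\varepsilon x_1^j\varepsilon$ act by
\begin{equation}\label{eq-operators}
\phi_1f_1=f_2,\qquad\phi_1f_2=-\tfrac a3f_1,\qquad\phi_2f_1=-af_1,\qquad\phi_2f_2=-bf_1-\tfrac a3f_2 .
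\end{equation}

\emph{Step 1: the divisors other than $P$.} Apart from $P$, the module $Q$ can be non-zero only at $E_1$, $E_2$ and the strict transform $D$ of the discriminant. The ring $\oo_DR$ is the integral closure of $\oo_D$ in $L$, so the lattices at $D$ are the $\delta^j\oo_DR$.

The compression of $\mathrm{diag}(x_1,x_2,x_3)$ to $\rho$ has determinant $a/3$, so each $E_i$ is thin by Proposition \ref{prop-det}. Since $\phi_1^2=-a/3$, the ring $\oo_{E_i}[\phi_1]$ is a discrete valuation ring. So for any lattice $M$ at $E_i$, the module $\varepsilon M$ is homothetic to $\langle f_1,f_2\rangle$ or to $\langle tf_1,f_2\rangle$.

\emph{Step 2: the divisor $P$.} Every element of $I^G=(a,b)$ has valuation at least $2$, so $P$ is not thin by Proposition \ref{prop-det}. Put $W=\langle tf_1,f_2\rangle$. By \eqref{eq-operators} the operators $t^{-1}\phi_1$ and $t^{-1}\phi_2$ preserve $W$. Modulo $t$ they span the off-diagonal matrices, so they have no common invariant line in $W/tW$.

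Let $M$ be a lattice at $P$, scaled so that $\varepsilon M\subset W$ and $\varepsilon M\not\subset tW$. Then $\varepsilon M=\oo_Pf+t^jW$ for some $f\in W\setminus tW$ and $j\ge0$. If $j\ge2$, then $\phi_if\in\varepsilon M\cap tW\subset\oo_Ptf+t^2W$, and $f$ spans a common invariant line. Hence $tW\subsetneq\varepsilon M\subset W$.

\emph{Step 3: finiteness on $Y$.} The pull-back of the free module $R$ is a gnat-family. Now let $\cF\subset L$ be any gnat-family on $Y$. Multiplication by $\delta$ is an involution on classes of gnat-families, so we may assume that $\cF_D$ is homothetic to $\oo_DR$. By Steps 1 and 2, after twisting by a divisor the vector bundle $\cE=\varepsilon\cF$ satisfies
\[
\cE_Z(-P)\subsetneq\cE\subset\cE_Z,\qquad\cE_Z=\cO_Y(-P-Z)f_1\oplus\cO_Yf_2,
\]
for one of the four divisors $Z$ of Lemma \ref{lem-disjoint}.

Suppose $\cE\ne\cE_Z$. Then $\cE_Z/\cE$ is an $\cO_P$-module of generic rank one and of projective dimension one over $\cO_Y$. As $P$ is smooth, the Auslander--Buchsbaum formula shows that it is a line bundle on $P$. The maps to it from $\cO_P(-P-Z)$ and from $\cO_P$ have no common zero. If both were non-zero, their divisors of zeros would contradict Lemma \ref{lem-disjoint}. So one of them vanishes.

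In every case, therefore, $\varepsilon\cF_P$ is homothetic to $\langle t^jf_1,f_2\rangle$ with $j\in\{0,1,2\}$. A normalised lattice $M$ is determined by $\varepsilon M$ and by its sign-isotypic part, which has rank one. Both lie between the corresponding parts of $M_P^-$ and $M_P^+$. So there are finitely many possibilities for $\cF_P$ up to homothety. All the other divisors are thin, and finiteness follows from Proposition \ref{prop-class}.

\emph{Step 4: families on $Y'$.} Consider the following subsheaves of $L$ on $Y'$:
\begin{align*}
\cF&=U_0\,\cO(-2P-E_2)\oplus U_1\,\cO(-P-E_2)\oplus U_2\,\cO\oplus U_3\,\cO,\\
\cF'&=U_0\,\cO(-2P-E_2)\oplus U_1\,\cO(-2P-E_2)\oplus U_2\,\cO(-P)\oplus U_3\,\cO .
\end{align*}
We have $x_iU_j\subset U_{j+1}+(a,b)R$, with $U_4=0$, and $a,b$ are sections of $\cO(-2P-E_2)$. Hence $x_i\cF\subset\cF'\subset\cF$. So $\cF$ is a gnat-family, and the $x_i$ act by zero on
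\[
\cF/\cF'\simeq\rho\otimes\bigl(\cO_P(-P-E_2)\oplus\cO_P\bigr).
\]
On $Y'$ the divisors $D_a$ and $D_w$ are disjoint, and the divisor of $w_1/a$ gives $-P-E_2\sim D_w-D_a$. Let $s_a$ and $s_w$ be the sections defining $D_a$ and $D_w$. For each $c\in\CC^*$ the pair $(cs_a,s_w)$ defines a surjection $\cF\to\rho\otimes\cO_P(D_w)$. By Lemma \ref{lem-modify}(1) the kernels are gnat-families. Their stalks at $P$ are distinct and have the same colength in $\cF_P$, so they are pairwise inequivalent.

For the products with $\mathbb{A}^{n-4}$, on which $G$ acts trivially, only Step 3 changes. There we restrict the two maps to a general slice $P\times\{\mathrm{pt}\}$ before applying Lemma \ref{lem-disjoint}.
\end{proof}

\section{Conclusion}

The preceding sections combine to give the following theorem.

\begin{theorem}[Finiteness of gnat-families]\label{thm-main}
Let $G$ be any finite subgroup of $\GL_n(\CC)$ and $Y$ any resolution of $X=\CC^n/G$.
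\begin{enumerate}
\item Equivalence classes of gnat-sheaves on $Y$ correspond bijectively to the choices of a submodule of $Q_P$ for each $P$. The gnat-families are the locally free gnat-sheaves.
\item The gnat-families whose fibres have no non-zero nilpotent endomorphisms form at most $\prod_P2^{\ell_P+\ell_P^2/4}$ classes. They include all gnat-families with simple fibres, and all gnat-families if $G$ is abelian.
\item The following are equivalent: every open subset of $Y$ carries finitely many classes of gnat-families; $Y$ carries finitely many classes of gnat-sheaves; every exceptional prime divisor of $Y$ is thin. For $n\le2$ they hold if and only if $Y$ itself carries finitely many classes of gnat-families.
\item All resolutions of $X$ carry finitely many classes of gnat-families if and only if $G$ is abelian. Otherwise every resolution which dominates a certain fixed one carries uncountably many.
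\end{enumerate}
\end{theorem}

\begin{proof}
Part (1) is Lemma \ref{lem-basic} and Proposition \ref{prop-class}. Part (2) is Theorem \ref{thm-nilfree} and Corollary \ref{cor-simple}. Part (3) follows from Proposition \ref{prop-local}, since non-exceptional divisors are thin and gnat-sheaves are locally free for $n\le2$. Part (4) follows from (2) and Proposition \ref{prop-nonabelian}.
\end{proof}

\end{document}
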